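\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Susp}{Susp}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
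\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Kb}{\mathbb{K}}

\begin{document}
\title{Glueing silting objects along localisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Vit\'oria and Yang glued classical silting objects along a recollement. We determine exactly when silting objects of a subcategory and of the corresponding Verdier quotient can be glued. For large silting objects in a well generated category, this happens if and only if the glued class is closed under products and coproducts. In particular, a t-structure glued from two silting t-structures is silting if and only if its aisle is closed under products, and this always holds for recollements of a Noether algebra by derived module categories. We also identify the three obstructions to compactness of the glued object, and we characterise, for an arbitrary recollement, when the glued classical silting object is tilting.
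\end{abstract}
\maketitle

\section{Introduction}

A silting object encodes a t-structure or a co-t-structure in a single object. Both kinds of structure can be glued along a recollement (\cite{BBD}, \cite{Bo}), and one would like to know whether the result is again encoded by a silting object. Liu, Vit\'oria and Yang \cite[theorem 3.1]{LVY} proved that this is so for co-t-structures and classical silting objects. Given a recollement of $\Dc$ by $\Xc$ and $\Yc$ and classical silting objects $X\in\Xc$ and $Y\in\Yc$, their silting object is $i_*Y\oplus K_X$, where $K_X$ is the cone of $i_*\beta_{\geq 1}i^!j_!X\to j_!X$ and $\beta_{\geq1}$ is a truncation in $\Yc$.

Later work has relaxed the hypotheses in two directions. For classical silting objects, the silting reduction of Iyama and Yang \cite[section 3]{IY}, which extends \cite[theorem 2.37]{AI}, replaces the recollement by finiteness assumptions on the morphisms to and from the shifts of $Y$; see also \cite{Bv}. For large silting objects, in the sense of \cite{NSZ} and \cite{PV}, Saor\'in and Zvonareva \cite[theorem 6.3]{SZ} showed that a glued t-structure is silting provided that a certain approximation triangle exists. They constructed this triangle for ladders of recollements and for compact objects under finiteness assumptions; Sun and Zhang \cite{SuZ} treat cosilting objects along ladders. Bonometti \cite[theorems 2.10 and 2.16]{Bn} glued large silting objects along recollements of well generated categories, under hypotheses which make a single approximation step sufficient. The related question of whether a presilting object has some complement is studied in \cite{APV}.

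We give necessary and sufficient conditions for a prescribed pair $(X,Y)$ to glue, starting only from a Verdier localisation $q:\Dc\to\Xc=\Dc/\Yc$. The candidate for the aisle of the glued object is the \emph{glued class}
\[
\Vc=\{D\in\Dc:\ \Hom_\Dc(Y,D[k])=0=\Hom_\Xc(X,qD[k])\text{ for all }k>0\}.
\]
The aisle of a large silting object is closed under products and coproducts. Our main result says that there is no further obstruction.

\medskip
\noindent\textbf{Theorem} (Theorem \ref{main}).
\textit{Let $\Dc$ be a well generated triangulated category, $\Yc$ a localising subcategory and $\Xc=\Dc/\Yc$. For large silting objects $X\in\Xc$ and $Y\in\Yc$, the following are equivalent.
\begin{enumerate}
\item There is a large silting object $Z=Y\oplus K$ in $\Dc$ with $qK\cong X$.
\item $\Vc$ is the aisle of a silting t-structure.
\item $\Vc$ is closed under products and coproducts.
\end{enumerate}
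The object $Z$ is then unique up to equivalence, and its aisle is $\Vc$.}
\medskip

No boundedness is imposed on $X$ or $Y$, and no enhancement or adjacent co-t-structure is needed. Condition (3) does not characterise silting aisles in general, since there are definable torsion classes of modules which are not silting \cite{AH}. Well generation cannot be omitted: the theorem fails in the opposite of the derived category of a ring (example \ref{ex2}).

A recollement contains two localisations, and for each of them one half of (3) is automatic. Thus a glued t-structure is silting exactly when its aisle is closed under products, and the construction of \cite{LVY} extends to large objects exactly when the glued class is closed under coproducts (corollary \ref{recollement}). For a recollement of the derived category of a Noether algebra by derived categories of rings, we deduce that silting t-structures always glue to silting t-structures (corollary \ref{algebras}).

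For classical silting objects we solve the problem in an arbitrary triangulated category (theorem \ref{classical}); this contains \cite[theorem 3.1]{LVY} together with its formula. We then show that two compact silting objects glue to a compact one if and only if three independent conditions hold, one of which concerns Grothendieck groups (theorem \ref{compact}).

Finally, \cite[theorem 4.5]{LVY} decides when the glued object is tilting, assuming that $X$ and $Y$ are tilting and that the three categories are bounded derived categories of finite dimensional algebras of finite global dimension. We remove these assumptions.

\medskip
\noindent\textbf{Theorem} (Theorem \ref{tilting}).
\textit{Consider any recollement of $\Dc$ by $\Xc$ and $\Yc$, put $G=i^*j_*$, and let $X\in\Xc$ and $Y\in\Yc$ be classical silting objects. Then $i_*Y\oplus K_X$ is tilting if and only if $Y$ is tilting and
\begin{enumerate}
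\item[(a)] $\Hom_\Yc(Y,GX[k])=0$ for $k<-1$;
\item[(b)] $\Hom_\Yc(GX,Y[k])=0$ for $k<0$;
\item[(c)] $G:\Hom_\Xc(X,X[k])\to\Hom_\Yc(GX,GX[k])$ is bijective for $k<-1$ and injective for $k=-1$.
\end{enumerate}}
\medskip

Section 2 collects the background. Classical silting objects are glued in section 3 and large ones in section 4. Section 5 treats compactly generated categories and contains the examples. Section 6 is devoted to tilting objects.

\section{Preliminaries}

Subcategories are full and closed under isomorphisms, modules are right modules, and $\Dc(A)$ is the unbounded derived category of a ring $A$. The \textbf{cocone} of a morphism is its cone shifted by $[-1]$. A \textbf{left $\Sc$-approximation} of $D$ is a morphism $D\to S$ with $S\in\Sc$ through which every morphism from $D$ to an object of $\Sc$ factors; right approximations are dual. We put $T^{\perp_{>n}}=\{D:\Hom(T,D[k])=0\text{ for }k>n\}$ and define $T^{\perp_{<n}}$ similarly.

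\subsection{Localisations and recollements}
A \textbf{localisation} consists of a triangulated category $\Dc$, a thick subcategory $\Yc$ and the quotient functor $q:\Dc\to\Xc=\Dc/\Yc$. A morphism is annihilated by $q$ if and only if it factors through an object of $\Yc$. A \textbf{lift} of $X\in\Xc$ is an object $D\in\Dc$ with $qD\cong X$. If the inclusion of $\Yc$ has a right adjoint $\Gamma$, then $q$ has a fully faithful right adjoint $r$, and there are natural triangles
\begin{equation}\label{loc}
\Gamma D\longrightarrow D\longrightarrow rqD\longrightarrow\Gamma D[1].
\end{equation}

A \textbf{recollement} $\Rc$ of $\Dc$ by $\Xc$ and $\Yc$ is a localisation $\Yc\xrightarrow{i_*}\Dc\xrightarrow{j^*}\Xc$ with adjoints $i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$. We call this localisation the \textbf{middle row} of $\Rc$. The \textbf{upper row} $\Xc\xrightarrow{j_!}\Dc\xrightarrow{i^*}\Yc$ is also a localisation, with the roles of $\Xc$ and $\Yc$ interchanged; there $\Gamma=j_!j^*$ and $r=i_*$.

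\subsection{Silting objects}
An object $T$ of a triangulated category $\Tc$ is \textbf{classical silting} if $T\in T^{\perp_{>0}}$ and $\thick T=\Tc$. It is \textbf{tilting} if moreover $T\in T^{\perp_{<0}}$. If $\Tc$ has coproducts, $T$ is \textbf{large silting} if $(T^{\perp_{>0}},T^{\perp_{<0}})$ is a t-structure, which is then called a \textbf{silting t-structure}. By a theorem of Breaz \cite{Br}, $T$ is large silting if and only if $T\in T^{\perp_{>0}}$, the class $T^{\perp_{>0}}$ is closed under coproducts, and $T$ generates $\Tc$, in the sense that every non-zero object receives a non-zero morphism from a shift of $T$. Silting t-structures are non-degenerate. In a compactly generated category $\Tc$, the compact large silting objects are the classical silting objects of the subcategory $\Tc^c$ of compact objects.

In both settings we write $\Tc_{\leq n}=T^{\perp_{>n}}$. We use the following facts, for which see \cite{MSSS} and \cite[section 2]{IY} in the classical case, and \cite[theorem 2]{NSZ} and \cite[section 4]{PV} in the large case. In the large case, $\add$ is to be read as $\Add$ for the rest of this section.
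\begin{enumerate}
\item[(S1)] $\Tc_{\leq0}$ is the smallest subcategory which contains $T$ and is closed under $[1]$, extensions and summands and, in the large case, under coproducts.
\item[(S2)] Each $L\in\Tc_{\leq0}$ lies in a triangle $T'\to L\to L'\to T'[1]$ with $T'\in\add T$ and $L'\in\Tc_{\leq-1}$.
\end{enumerate}
Hence $\Tc_{\leq0}$ and $\add T=\Tc_{\leq0}\cap{}^\perp\Tc_{\leq-1}$ determine each other. Two silting objects for which these classes agree are \textbf{equivalent}.

In the classical case, let $\Tc_{\geq n}$ be the closure of $\{T[-k]:k\geq n\}$ under extensions and summands. Then $(\Tc_{\geq0},\Tc_{\leq0})$ is a bounded co-t-structure: we have $\Tc_{\geq n+1}={}^\perp\Tc_{\leq n}$, each object lies in $\Tc_{\geq-m}\cap\Tc_{\leq m}$ for some $m\geq0$, and each object $L$ admits (non-functorial) triangles
\[
\beta_{\geq n+1}L\longrightarrow L\longrightarrow\beta_{\leq n}L\longrightarrow(\beta_{\geq n+1}L)[1],\qquad \beta_{\geq n+1}L\in\Tc_{\geq n+1},\quad\beta_{\leq n}L\in\Tc_{\leq n}.
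\]

\subsection{Well generated categories}\label{wg}
We refer to \cite{N2} and \cite{K3}. Compactly generated categories and derived categories of Grothendieck categories are well generated. A well generated category $\Dc$ has coproducts and products. Any set of objects is contained, for a suitable regular cardinal $\kappa$, in the subcategory $\Dc^\kappa$ of $\kappa$-compact objects. This subcategory is essentially small, triangulated and closed under coproducts of fewer than $\kappa$ objects. Moreover, a morphism $C\to\bigoplus_{i\in I}D_i$ with $C\in\Dc^\kappa$ factors through a coproduct of morphisms $C_i\to D_i$ ($i\in J$), where $J\subseteq I$, $|J|<\kappa$ and $C_i\in\Dc^\kappa$.

The inclusion of the localising subcategory $\Loc Y$ generated by an object $Y$ has a right adjoint. If $Y$ is large silting in a localising subcategory $\Yc$, then $\Yc=\Loc Y$, because $Y$ generates $\Yc$. So the triangles (\ref{loc}) exist, $\Xc$ has coproducts, and $q$ preserves them.

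\subsection{The glueing problem}
Fix a localisation and silting objects $X\in\Xc$ and $Y\in\Yc$, either both classical or both large. In the large case $\Dc$ has coproducts and $\Yc$ is localising. The classes $\Xc_{\leq n}\subseteq\Xc$ and $\Yc_{\leq n}\subseteq\Yc$ refer to $X$ and $Y$.

\begin{definition}
A silting object $Z$ of $\Dc$ is \textbf{glued from $X$ and $Y$} if $Y\in\add Z$ and $\add qZ=\add X$. We say that $X$ and $Y$ \textbf{glue} if such an object exists. Their \textbf{glued class} is $\Vc=\{D\in\Dc: D\in Y^{\perp_{>0}},\ qD\in\Xc_{\leq0}\}$.
\end{definition}

The class $\Vc$ contains $\Yc_{\leq0}$ and is closed under $[1]$ and extensions. The next lemma improves a lift by one degree.

\begin{lemma}\label{descent}
Suppose that $F\in\Dc$ has a left $\Yc_{\leq-n}$-approximation and that $\Hom(F,\Yc_{\leq-n-1})=0$. Then there is a triangle $Y'[n-1]\to F'\to F\to Y'[n]$ with $Y'\in\add Y$ and $\Hom(F',\Yc_{\leq-n})=0$.
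\end{lemma}
\begin{proof}
By (S2) and the vanishing assumption, the approximation factors through a morphism $F\to Y'[n]$ with $Y'\in\add Y$, which is again a left $\Yc_{\leq-n}$-approximation. Let $F'$ be its cocone. For $U\in\Yc_{\leq-n}$, the first map of the exact sequence
\[
\Hom(Y'[n],U)\to\Hom(F,U)\to\Hom(F',U)\to\Hom(Y'[n-1],U)
\]
is surjective and the last term is zero.
\end{proof}

\section{Glueing of classical silting objects}

In this section $\Yc$ is any thick subcategory of any triangulated category $\Dc$.

\begin{theorem}\label{classical}
For classical silting objects $X\in\Xc$ and $Y\in\Yc$, the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ glue.
\item For all $n\geq1$, every lift of $X$ has a left $\Yc_{\leq-n}$-approximation and a right $\Yc_{\geq n}$-approximation.
\item $X$ has lifts $U$ and $V$ with $\Hom(U,Y[k])=0=\Hom(Y,V[k])$ for all $k>0$.
\end{enumerate}
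For $U$ and $V$ as in (3) there is a triangle $W\to U\to V\to W[1]$ with $W\in\Yc$, and $Y\oplus K$ is glued from $X$ and $Y$, where $K$ is the cone of the composite $\beta_{\geq1}W\to W\to U$. Every glued object $Z$ satisfies $Z^{\perp_{>0}}=\Vc$, so it is unique up to equivalence.
\end{theorem}
\begin{proof}
We first observe that
\begin{equation}\label{orth}
qE\in\add X\ \text{ and }\ \Hom(E,\Yc_{\leq-1})=0\quad\Longrightarrow\quad\Hom(E,\Vc[1])=0.
\end{equation}
Indeed, a morphism $E\to D$ with $D\in\Vc[1]$ is annihilated by $q$. It therefore factors through some $L\in\Yc$, and then through $\beta_{\geq0}L$. It vanishes because $\Hom(\Yc_{\geq0},D)=0$.

(1)$\Rightarrow$(2). Let $Z$ be glued from $X$ and $Y$, with co-t-structure $(\Dc_{\geq0},\Dc_{\leq0})$. By (S1) and its dual, the inclusion of $\Yc$ and the functor $q$ preserve both halves of the co-t-structures. Hence $\Dc_{\leq0}\subseteq\Vc$, and (\ref{orth}) for $E=Z$ gives equality. This proves the last assertion of the theorem.

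Let $D$ be a lift of $X$ and $n\geq1$. The morphism $D\to\beta_{\leq-n}D$ is a left $\Dc_{\leq-n}$-approximation, and it is annihilated by $q$. So it factors through some $L\in\Yc$, and then through $\beta_{\leq-n}L\in\Yc_{\leq-n}$, since $\Yc_{\geq1-n}\subseteq\Dc_{\geq1-n}$. The resulting morphism $D\to\beta_{\leq-n}L$ is a left $\Yc_{\leq-n}$-approximation. Right approximations are obtained dually.

(2)$\Rightarrow$(3). Let $D\to L$ be a left $\Yc_{\leq-1}$-approximation of a lift of $X$, and choose $m\geq1$ with $L\in\Yc_{\geq-m}$. Then $\Hom(D,\Yc_{\leq-m-1})=0$. Applying lemma \ref{descent} for $n=m,\dots,1$ gives $U$. This uses only the left approximations, and the dual argument gives $V$.

(3)$\Rightarrow$(1). We have $\Hom(U,\Yc_{\leq-1})=0=\Hom(\Yc_{\geq1},V)$. Write an isomorphism $qU\to qV$ as $q(g)q(s)^{-1}$, where $g:U'\to V$ and where $s:U'\to U$ has cone $L\in\Yc$. The morphism $U\to L$ factors through a morphism $U\to\beta_{\geq0}L$, which we complete to a triangle
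\[
(\beta_{\geq0}L)[-1]\longrightarrow U''\xrightarrow{\ s'\ }U\longrightarrow\beta_{\geq0}L.
\]
Then $s'=st$ for some $t$. Since the first term lies in $\Yc_{\geq1}$, we have $gt=\phi s'$ for some $\phi:U\to V$. Now $q\phi=q(g)q(s)^{-1}$ is invertible, so the cocone $W$ of $\phi$ lies in $\Yc$.

From here we follow the construction of \cite{LVY}. The octahedral axiom gives triangles
\[
\beta_{\geq1}W\to U\to K\to(\beta_{\geq1}W)[1],\qquad\beta_{\leq0}W\to K\to V\to(\beta_{\leq0}W)[1].
\]
Thus $K$ is a lift of $X$. The first triangle shows that $\Hom(K,\Yc_{\leq-1})=0$, and the second that $K\in\Vc$. By (\ref{orth}), $Z=Y\oplus K$ lies in $Z^{\perp_{>0}}$. Finally, $\thick Z$ contains $\Yc$ and corresponds to a thick subcategory of $\Xc$ containing $X$, so $\thick Z=\Dc$.
\end{proof}

\begin{remark}\label{lvy}
For the middle row of a recollement, take $U=j_!X$, $V=j_*X$ and $W=i_*i^!j_!X$. Then $K=K_X$, and we recover \cite[theorem 3.1]{LVY}. The assumptions of \cite{IY} are that $\add Y$ is functorially finite and that $\Hom(D,Y[k])=0=\Hom(Y,D[k])$ for each $D$ and $k\gg0$. They imply (3) for all $X$ at once, but they are not necessary for a given pair. For instance, $Y=eA$ and $X=qA$ glue in $\Dc(A)^c$ for every idempotent $e$ of every ring $A$.
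\end{remark}

\section{Glueing of large silting objects}

In this section and the next, silting means large silting unless stated otherwise.

\begin{theorem}\label{main}
Let $\Dc$ be well generated, $\Yc$ a localising subcategory and $\Xc=\Dc/\Yc$. For silting objects $X\in\Xc$ and $Y\in\Yc$, the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ glue.
\item $\Vc$ is the aisle of a silting t-structure.
\item $\Vc$ is closed under products and coproducts in $\Dc$.
\item The following conditions hold, products and coproducts being formed in $\Dc$:
\begin{enumerate}
\item[(P)] $q(\prod_iL_i)\in\Xc_{\leq0}$ for every family $(L_i)$ in $\Yc_{\leq0}$;
\item[(C)] $\Gamma(\bigoplus_irX_i)\in\Yc_{\leq0}$ for every family $(X_i)$ in $\Xc_{\leq0}$.
\end{enumerate}
\end{enumerate}
In this case the glued object has aisle $\Vc$, is unique up to equivalence, and can be chosen of the form $Y\oplus K$ with $qK\cong X$.
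\end{theorem}

The task is to construct a lift of $X$ which is left orthogonal to $\Yc_{\leq-1}$. The argument of section 3 does not apply, because an approximation may be unbounded, and then there is no degree from which to start applying lemma \ref{descent}. We first construct approximations, and then use a telescope to obtain such a degree. We keep the hypotheses of the theorem until the end of its proof.

\begin{lemma}\label{approx}
If $\Vc$ is closed under products, then every lift $D$ of $X$ has a left $\Yc_{\leq-n}$-approximation for every $n\geq1$.
\end{lemma}
\begin{proof}
Choose $\kappa$ as in subsection \ref{wg} with $D,Y\in\Dc^\kappa$, and put $\Sc=\Yc_{\leq-n}\cap\Dc^\kappa$. We claim that every morphism $f:C\to L$ with $C\in\Dc^\kappa$ and $L\in\Yc_{\leq-n}$ factors through an object of $\Sc$. This is a d\'evissage of the kind used in \cite[chapter 4]{N2}. The class of those $L\in\Yc_{\leq-n}$ for which the claim holds for all $C$ and $f$ contains $Y[n]$ and is closed under $[1]$ and summands. By subsection \ref{wg} it is closed under coproducts. By (S1), it remains to treat extensions.

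Let $L_1\xrightarrow{a}L\xrightarrow{b}L_2\to L_1[1]$ be a triangle with $L_1$ and $L_2$ in the class. The morphism $bf$ factors through some $C\to S_2$ with $S_2\in\Sc$. Let $d:C_1\to C$ be the cocone of the latter, so that $C_1\in\Dc^\kappa$. As $bfd=0$, we have $fd=ag$ for some $g:C_1\to L_1$, and $g$ factors through some $C_1\to S_1$ with $S_1\in\Sc$. The homotopy pushout of $C\leftarrow C_1\to S_1$ is an extension of $S_2$ by $S_1$, so it lies in $\Sc$, and $f$ factors through it. This proves the claim.

Let $\Pi$ be the product of the targets of all morphisms from $D$ to objects in a skeleton of $\Sc$. By the claim, every morphism from $D$ to an object of $\Yc_{\leq-n}$ factors through the canonical morphism $D\to\Pi$. By assumption $\Pi\in\Vc[n]$, so $\Gamma\Pi\in\Yc_{\leq-n}$ and $\Hom(D,rq\Pi)\cong\Hom(X,q\Pi)=0$. Hence $D\to\Pi$ lifts to a morphism $D\to\Gamma\Pi$, which is the required approximation.
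\end{proof}

The next proof adapts two familiar ideas: a finitely presented cohomological functor is a retract of a representable one, and idempotents are split by telescopes \cite{BN}. In our situation the functor is controlled only on $\Yc_{\leq-1}$, and the endomorphism that we obtain need not be idempotent.

\begin{proposition}\label{telescope}
Suppose that every lift of $X$ has a left $\Yc_{\leq-n}$-approximation for every $n\geq1$. Then $X$ has a lift $K\in\Vc$ with $\Hom(K,\Yc_{\leq-1})=0$.
\end{proposition}
\begin{proof}
Put $F=rX\in\Vc$. Choose a left $\Yc_{\leq-1}$-approximation $f$ of $F$ and a triangle
\[
F_1\longrightarrow F\xrightarrow{\ f\ }L\xrightarrow{\ h\ }F_1[1].
\]
The object $F_1$ is again a lift of $X$, so it has a left $\Yc_{\leq-1}$-approximation $f_1:F_1\to L_1$. Form a triangle
\[
L_1\longrightarrow L'\xrightarrow{\ p\ }L\xrightarrow{\ f_1[1]h\ }L_1[1].
\]
Then $L'\in\Yc_{\leq-1}$. Since $hf=0$, we have $f=pf'$ for some $f':F\to L'$. Since $f$ is an approximation, $f'=sf$ for some $s:L\to L'$. The endomorphism $e=ps$ of $L$ satisfies
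\[
ef=f\qquad\text{and}\qquad f_1[1]he=0.
\]

Let $U\in\Yc_{\leq-2}$ and $u:L\to U$. We claim that $uf=0$ if and only if $ue=0$. If $ue=0$, then $uf=uef=0$. If $uf=0$, then $u=vh$ for some $v:F_1[1]\to U$. As $U[-1]\in\Yc_{\leq-1}$, the morphism $v$ factors through $f_1[1]$, and so $ue=0$. Applying the claim to $u-ue$, for arbitrary $u$, gives $ue=ue^2$. Thus the endomorphism $e^*$ of $\Hom(L,U)$ is idempotent, and it has the same kernel as the surjection $f^*:\Hom(L,U)\to\Hom(F,U)$. Therefore $f^*$ restricts to an isomorphism
\begin{equation}\label{image}
\operatorname{Im}e^*\xrightarrow{\ \sim\ }\Hom(F,U)\qquad(U\in\Yc_{\leq-2}).
\end{equation}

Let $T$ be a homotopy colimit of $L\xrightarrow{e}L\xrightarrow{e}\cdots$, and let $t:L\to T$ be the morphism from the first term. Since $T$ is the cone of an endomorphism of $L^{(\mathbb N)}$, it lies in $\Yc_{\leq-1}$. For $U\in\Yc_{\leq-3}$, consider the Milnor sequence
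\[
0\to\varprojlim{}^1\Hom(L,U[-1])\to\Hom(T,U)\to\varprojlim\Hom(L,U)\to0.
\]
Both $U$ and $U[-1]$ lie in $\Yc_{\leq-2}$, so the transition map of each tower is idempotent. Hence the left term vanishes and $t^*$ maps $\Hom(T,U)$ isomorphically onto $\operatorname{Im}e^*$. By (\ref{image}), the map $(tf)^*:\Hom(T,U)\to\Hom(F,U)$ is bijective for all $U\in\Yc_{\leq-3}$. Using this for $U$ and $U[1]$, we see that the cocone $F'$ of $tf$ satisfies $\Hom(F',\Yc_{\leq-3})=0$.

The object $F'$ is a lift of $X$. It lies in $\Vc$, being an extension of $F$ by $T[-1]\in\Yc_{\leq0}$. Now apply lemma \ref{descent} with $n=2$ and then with $n=1$. Each step replaces the lift by an extension of it by an object of $\Yc_{\leq0}$, so the resulting lift $K$ still lies in $\Vc$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $Z$ be any object with $Y\in\Add Z$ and $\Add qZ=\Add X$. We have
\begin{equation}\label{aisle}
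\Hom(Z,\Yc_{\leq-1})=0\quad\Longrightarrow\quad Z^{\perp_{>0}}=\Vc
\end{equation}
(compare \cite[theorem 6.3]{SZ}). Indeed, an object $D$ of either class satisfies $\Gamma D\in\Yc_{\leq0}$. For such $D$ and $k>0$, the triangle (\ref{loc}) gives
\[
\Hom(Z,D[k])\cong\Hom(Z,rqD[k])\cong\Hom(qZ,qD[k]).
\]

(1)$\Rightarrow$(2). The aisle of a glued object $Z$ contains $Y$, and hence $\Yc_{\leq0}$ by (S1). By (\ref{aisle}) it equals $\Vc$. This also proves uniqueness.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). Take $K$ from lemma \ref{approx} and proposition \ref{telescope}, and put $Z=Y\oplus K$. By (\ref{aisle}), $Z^{\perp_{>0}}=\Vc$. This class contains $Z$ and is closed under coproducts. If $\Hom(Z,D[k])=0$ for all $k$, then all shifts of $D$ lie in $\Vc$, so $\Gamma D=0$ and $qD=0$, whence $D=0$. Thus $Z$ is silting, and it is glued from $X$ and $Y$.

(3)$\Leftrightarrow$(4). By (\ref{loc}), $\Vc$ consists of the extensions of objects of $r\Xc_{\leq0}$ by objects of $\Yc_{\leq0}$. The first of these classes is closed under products, the second is closed under coproducts, and products and coproducts of triangles are triangles. Hence $\Vc$ is closed under products if and only if it contains all the products $\prod_iL_i$. These lie in $Y^{\perp_{>0}}$, so this is (P). Likewise, $\Vc$ is closed under coproducts if and only if it contains all the coproducts $\bigoplus_irX_i$. The functor $q$ sends these into $\Xc_{\leq0}$, so this is (C).
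\end{proof}

The theorem describes all silting completions of $Y$.

\begin{corollary}\label{reduction}
Let $\Dc$ be well generated and let $Y$ be silting in a localising subcategory $\Yc$. Up to equivalence, $Z\mapsto qZ$ is a bijection from the silting objects of $\Dc$ with $Y\in\Add Z$ to the silting objects of $\Dc/\Yc$ which satisfy (P) and (C).
\end{corollary}
\begin{proof}
It remains to see that $qZ$ is silting. By adjunction $qZ$ generates $\Xc$, and $(qZ)^{\perp_{>0}}$ is the preimage of $Z^{\perp_{>0}}$ under $r$. If $D\in Z^{\perp_{>0}}$, then $\Gamma D\in\Yc_{\leq0}\subseteq Z^{\perp_{>0}}$, so $rqD\in Z^{\perp_{>0}}$. Hence $(qZ)^{\perp_{>0}}=q(Z^{\perp_{>0}})$, which contains $qZ$ and is closed under coproducts.
\end{proof}

\begin{corollary}\label{recollement}
Let $\Rc$ be a recollement of a well generated category $\Dc$ by $\Xc$ and $\Yc$, and let $X\in\Xc$ and $Y\in\Yc$ be silting.
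\begin{enumerate}
\item The glued t-structure, whose aisle is $\{D:j^*D\in\Xc_{\leq0},\ i^*D\in\Yc_{\leq0}\}$, is silting if and only if this aisle is closed under products. It is then given by an object $j_!X\oplus K$ with $i^*K\cong Y$.
\item The class $\{D:j^*D\in\Xc_{\leq0},\ i^!D\in\Yc_{\leq0}\}$, used in the glueing of co-t-structures, is the aisle of a silting object if and only if it is closed under coproducts. It is then given by an object $i_*Y\oplus K$ with $j^*K\cong X$.
\end{enumerate}
\end{corollary}
\begin{proof}
These are the glued classes for the upper and the middle row. The first is closed under coproducts because $j^*$ and $i^*$ are left adjoints. The second is closed under products because $j^*$ and $i^!$ are right adjoints.
\end{proof}

If $\Yc_{\leq0}$ is the coaisle of a co-t-structure, one can take $K=K_X$ in (2). Indeed, the two triangles at the end of the proof of theorem \ref{classical} show that $K_X$ has the properties stated in proposition \ref{telescope}.

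\section{The compactly generated case}

Let $\Dc$ be compactly generated, let $P$ be a compact object with $P\in P^{\perp_{>0}}$, and put $\Yc=\Loc P$. Then $P$ is silting in $\Yc$, and we denote its aisle $\Yc\cap P^{\perp_{>0}}$ by $\Susp P$. We use the localisation theorem of Neeman and Thomason (\cite{N1}, \cite{Th}) in the following form. We have $\Yc^c=\thick P$, and a morphism from a compact object to an object of $\Yc$ factors through an object of $\Yc^c$. The category $\Xc$ is compactly generated, and $q$ induces a full embedding $\Dc^c/\Yc^c\to\Xc^c$. An object of $\Xc^c$ has a compact lift if and only if its class lies in the image of $K_0(\Dc^c)\to K_0(\Xc^c)$.

The functor $r$ preserves coproducts. So (C) is automatic, the localisation is the upper row of a recollement, and every glued class is the aisle of a glued t-structure.

\begin{lemma}\label{bounded}
Let $(\Tc^{\leq0},\Tc^{\geq0})$ be a non-degenerate t-structure in a compactly generated category, and let $C$ be compact. If $\Tc^{\leq0}$ is closed under products, then $\Hom(C,\Tc^{\leq-n})=0$ for $n\gg0$. If $\Tc^{\geq0}$ is closed under coproducts, then $\Hom(C,\Tc^{\geq n})=0$ for $n\gg0$.
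\end{lemma}
\begin{proof}
Otherwise there are non-zero morphisms $C\to L_n$ for all $n\geq0$, with $L_n$ in $\Tc^{\leq-n}$, respectively in $\Tc^{\geq n}$. The cone of $\bigoplus L_n\to\prod L_n$ does not change when finitely many terms are omitted. It thus lies in every $\Tc^{\leq-n}$, respectively in every $\Tc^{\geq n}$, and is zero. So $C\to\prod L_n$ factors through a finite subsum, a contradiction.
\end{proof}

\subsection{When all pairs glue}

\begin{theorem}\label{all}
Suppose that $\Xc$ has a silting object. Every silting object of $\Xc$ glues with every silting object of $\Yc$ if and only if $\Susp P$ is closed under products in $\Dc$. This holds if $\Dc$ is linear over a commutative ring and, for every compact $C$, the modules $\Hom(C,P[n])$ are finitely generated and vanish for $n\gg0$.
\end{theorem}
\begin{proof}
Let $\Pi$ denote a product of objects of $\Susp P$. Since $\Pi\in P^{\perp_{>0}}$, we have $\Gamma\Pi\in\Susp P$, and $\Pi\in\Susp P$ if and only if $q\Pi=0$.

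If all shifts of a silting object $X$ glue with $P$, then (P) gives $q\Pi\in\bigcap_n\Xc_{\leq n}=0$. Conversely, suppose that $\Susp P$ is closed under products, and let $Y$ be silting in $\Yc$. By lemma \ref{bounded}, applied to $P$ in $\Yc$, the class $\Yc_{\leq0}$ is contained in a shift of $\Susp P$. So $q$ annihilates products of objects of $\Yc_{\leq0}$, and (P) holds for every $X$.

For the last assertion, let $C$ be compact and choose $m\geq0$ with $\Hom(C,P[n])=0$ for $n>m$. Generators of $\Hom(C,P[m])$ give a morphism $C\to P^a[m]$ whose cocone has no non-zero morphisms to $P[n]$ for $n\geq m$. Repeating this, we find a compact $C'$ with $qC'\cong qC$ and $\Hom(C',P[n])=0$ for $n\geq0$. By compactness and (S1), $\Hom(C',\Susp P)=0$. Hence $\Hom(C',\Pi)=0=\Hom(C',\Gamma\Pi[1])$, and so $\Hom(C,rq\Pi)\cong\Hom(C',rq\Pi)=0$. As $C$ was arbitrary, $q\Pi=0$.
\end{proof}

Under these conditions, the bijection of corollary \ref{reduction} is onto all silting objects of $\Xc$. Recall that a \textbf{Noether algebra} is a module-finite algebra over a commutative noetherian ring.

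\begin{corollary}\label{algebras}
Consider a recollement of $\Dc(A)$ by $\Xc=\Dc(C)$ and $\Yc=\Dc(B)$, where $A$, $B$ and $C$ are rings, and let $X\in\Xc$ and $Y\in\Yc$ be silting.
\begin{enumerate}
\item If $A$ is a Noether algebra, then the glued t-structure is silting.
\item Suppose that $A$, $B$ and $C$ are finite dimensional algebras over a field, that the functors are linear, and that $X$ is a bounded complex of projective modules. Then $X$ and $Y$ glue along the middle row if and only if $j^*A$ is compact.
\end{enumerate}
\end{corollary}
\begin{proof}
The object $P=j_!C$ is compact, since $j^*$ preserves coproducts, and $j_!\Xc=\Loc P$. So (1) follows from theorem \ref{all}, applied to the upper row.

If $j^*A$ is compact, then $j_*$ preserves coproducts, and corollary \ref{recollement}(2) applies. Conversely, suppose that $X$ and $Y$ glue along the middle row, and put $S=C/\operatorname{rad}C$. Some shift of $S$ lies in $\Xc_{\leq0}$, so some shift of $j_*S$ lies in $\Vc$. By lemma \ref{bounded}, $\Hom(j^*A,S[n])=\Hom(A,j_*S[n])=0$ for $n\gg0$. The total cohomology of $j^*A$ is finite dimensional, because $H^n(j^*A)=\Hom(P,A[n])$. Hence the minimal projective resolution of $j^*A$ is a bounded complex of finitely generated modules.
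\end{proof}

\subsection{When the glued object is compact}
A subcategory $\Wc$ of $\Dc$ is \textbf{definable} if there is a set $\Phi$ of morphisms in $\Dc^c$ such that $\Wc$ consists of the objects $W$ for which $\Hom(\phi,W)$ is surjective for all $\phi\in\Phi$. Such a subcategory is closed under products and coproducts and, in $\Dc(A)$, under direct limits of complexes. We need a compactness argument with reduced products, as in \cite{K2}.

\begin{lemma}\label{finite}
Let $\Wc$ be definable and let $f_i:C_i\to D$ ($i\in I$) be morphisms in $\Dc^c$. Suppose that every morphism $u:D\to W$ with $W\in\Wc$ and $uf_i=0$ for all $i\in I$ is zero. Then the same is true for a finite subset of $I$.
\end{lemma}
\begin{proof}
Otherwise, for each finite $J\subseteq I$ there is a non-zero $u_J:D\to W_J$ with $W_J\in\Wc$ and $u_Jf_i=0$ for $i\in J$. Consider the cohomological functor $H=\varinjlim_J\prod_{J'\supseteq J}\Hom(-,W_{J'})$ on $\Dc^c$. The maps $H(\phi)$, $\phi\in\Phi$, are surjective, and the $u_J$ define a non-zero element of $H(D)$ annihilated by all $H(f_i)$.

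Write $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. The homological functor $H^+$ extends to a coproduct preserving homological functor on $\Dc$ \cite[section 2]{K1}. By Brown representability, $H^{++}$ is therefore the restriction of $\Hom(-,W)$ for some $W\in\Dc$. Since $(-)^{++}$ is exact, $W\in\Wc$. The embedding $H\to H^{++}$ now yields a non-zero morphism $u:D\to W$ with $uf_i=0$ for all $i$, a contradiction.
\end{proof}

\begin{theorem}\label{compact}
Let $Y=P$ and let $X$ be a compact silting object of $\Xc$. Then $X$ and $Y$ glue to a compact silting object of $\Dc$ if and only if
\begin{enumerate}
\item[(i)] the aisle of the glued t-structure is closed under products;
\item[(ii)] its coaisle is definable;
\item[(iii)] the class of some compact silting object equivalent to $X$ lies in the image of the map $K_0(\Dc^c)\to K_0(\Xc^c)$.
\end{enumerate}
\end{theorem}
\begin{proof}
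If $Z$ is a compact glued object, then the t-structure is $(Z^{\perp_{>0}},Z^{\perp_{<0}})$, which gives (i) and (ii), and $qZ$ gives (iii).

Conversely, by (iii) we may assume that $X$ has a compact lift. Together with $Y$ this lift generates $\Dc$, so $X$ is classical silting in $\Dc^c/\Yc^c$. It suffices to find lifts $U$ and $V$ as in theorem \ref{classical}(3) for this localisation of $\Dc^c$.

Let $D$ be a compact lift of $X$ and $n\geq1$. Let $\Pi$ be the product of the targets of all morphisms from $D$ to a skeleton of $\Yc^c_{\leq-n}$. By (i), the canonical morphism $D\to\Pi$ is annihilated by $q$, so it factors through some $L\in\Yc^c$. As $\Hom(\Yc^c_{\geq1-n},\Pi)=0$, it factors through $\beta_{\leq-n}L$. Thus $D$ has a left $\Yc^c_{\leq-n}$-approximation, and the proof of (2)$\Rightarrow$(3) in theorem \ref{classical} gives $U$.

Write $(\Dc^{\leq0},\Dc^{\geq0})$ for the glued t-structure. It is non-degenerate by (i) and theorem \ref{main}. By (ii) and lemma \ref{bounded}, a compact lift $D$ lies in some $\Dc^{\leq m}$. Suppose that $m\geq1$, and put $I=\Hom(Y[-m],D)$. The cone of the canonical morphism $Y^{(I)}[-m]\to D$ is a lift of $X$ in $Y^{\perp_{>m-1}}$, so it lies in $\Dc^{\leq m-1}$. Hence the morphisms in $I$ and the class $\Wc=\Dc^{\geq m}$ satisfy the hypothesis of lemma \ref{finite}. We obtain $f:Y^a[-m]\to D$, with $a$ finite, such that $\Hom(f,W)$ is injective for all $W\in\Dc^{\geq m}$. Since also $\Hom(Y[1-m],\Dc^{\geq m})=0$, the cone of $f$ lies in ${}^\perp\Dc^{\geq m}=\Dc^{\leq m-1}$. It is again a compact lift of $X$. By induction we reach a compact lift $V\in\Dc^{\leq0}$.
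\end{proof}

\subsection{Examples}
We show that each condition of theorem \ref{compact} can fail while the other two hold. Let $\Kb$ be a field. Let $e$ be an idempotent of a ring $A$, and put $I=AeA$, $\Yc=\Loc(eA)\subseteq\Dc(A)$ and $\bar A=qA$. By corollary \ref{reduction}, $A$ is glued from $\bar A$ and $eA$, so their glued class is the standard aisle $\Dc_{st}^{\leq0}$. For $D\in\Dc_{st}^{\leq0}$, the sequence $H^0(\Gamma D)\to H^0(D)\to H^0(rqD)\to0$ is exact. Its first term is generated by $eA$ and its third term is annihilated by $e$. Hence
\begin{equation}\label{H0}
\Hom(\bar A,qD)=H^0(D)/H^0(D)I\quad(D\in\Dc_{st}^{\leq0}),\qquad\End(\bar A)=A/I.
\end{equation}
For an idempotent ideal $J$, put $\Vc_J=\{D\in\Dc_{st}^{\leq0}:H^0(D)=H^0(D)J\}$. Its right orthogonal is $\{W\in\Dc_{st}^{\geq0}:H^0(W)J=0\}$, which is definable.

\begin{example}\label{ex1}
Let $A=\left(\begin{smallmatrix}\Kb&E\\0&\Kb\end{smallmatrix}\right)$, with $E$ an infinite dimensional vector space. Each diagonal idempotent $e_1$, $e_2$ gives a recollement of $\Dc(A)$ by two copies of $\Dc(\Kb)$. Take $e=e_1$, $X=\bar A[1]$ and $Y=eA$. By (\ref{H0}), $\Vc=\Vc_I$, so (ii) and (iii) hold. The module $I$ lies in $\Vc$. If the product $M=I^I$ satisfied $M=MI$, then the element $(a)_{a\in I}$ would show that $I$ is finitely generated as a left ideal, which it is not. So (i) fails, and the glued t-structure is not silting.
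\end{example}

\begin{example}\label{ex2}
For the same ring take $e=e_2$, $X=\bar A$ and $Y=eA[1]$. Then $\Vc=\{D\in\Dc_{st}^{\leq0}:H^0(D)e=0\}$, so (i) and (iii) hold. The class $\Wc=\Vc^\perp$ consists of the $W\in\Dc_{st}^{\geq0}$ with $H^0(W)$ in $\Fc=\{M:\Hom_A(A/I,M)=0\}$. The modules $e_1A/E'$, for finite dimensional $E'\subseteq E$, lie in $\Fc$, but their direct limit $A/I$ does not. So (ii) fails.

Now pass to the opposite recollement, of $\Dc(A)^{op}$ by two copies of $\Dc(\Kb)^{op}$. The class $\Wc$ becomes the aisle of a t-structure glued from two silting t-structures, given by shifts of $\Kb$. It is closed under products and coproducts. Suppose that it is the aisle of a silting object $Q$ of $\Dc(A)^{op}$. Then $Q$ cogenerates $\Dc(A)$, and
\[
Q\in\Wc=\{W:\Hom_{\Dc(A)}(W,Q[k])=0\text{ for all }k>0\}.
\]
Since $A\in\Wc$ and $\Dc_{st}^{\geq1}\subseteq\Wc\subseteq\Dc_{st}^{\geq0}$, the object $Q$ is a module of injective dimension at most one, and $\Fc=\operatorname{Ker}\Ext^1_A(-,Q)$. All powers of $Q$ lie in $\Fc$, and no non-zero module is annihilated by both $\Hom_A(-,Q)$ and $\Ext^1_A(-,Q)$. So $Q$ is a cotilting module. By Bazzoni's theorem \cite{Ba} it is pure-injective, and hence $\Fc$ is closed under direct limits, a contradiction. Thus theorem \ref{main} and corollary \ref{recollement}(1) fail without well generation, even when products, coproducts and all six functors exist.
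\end{example}

\begin{example}\label{ex3}
Let $S=\Kb[t]$, $\mathfrak c=t(t-1)S$ and $R=\Kb+\mathfrak c$. Consider the Noether $R$-algebra $A=\left(\begin{smallmatrix}R&\mathfrak c\\S&S\end{smallmatrix}\right)$ and its first diagonal idempotent $e$. Then $A/I=S/\mathfrak c=\Kb\times\Kb$, the factors corresponding to $t=0$ and $t=1$. By (\ref{H0}), $\bar A=X_0\oplus X_1$, where $\End(X_i)=\Kb$ and there are no non-zero morphisms between the two summands. Hence $X=X_0\oplus X_1[1]$ is a compact silting object. Its glued class with $Y=eA$ is $\Vc_J$, where $J$ is the preimage in $A$ of $\Kb\times0$. So (ii) holds, and (i) holds by theorem \ref{all}.

By \cite[theorem 5.3.1]{Bo}, $K_0(\Xc^c)$ is the split Grothendieck group of $\add\bar A$, so it has basis $[X_0],[X_1]$. Let $Q$ be a finitely generated projective $A$-module, and write $qQ\cong X_0^{m_0}\oplus X_1^{m_1}$. The $S$-module $Q\otimes_AS^2$ is free, say of rank $\rho$. For $i=0,1$, the left $A$-module $S^2/(t-i)S^2$ has two composition factors: the module $R/\mathfrak c$, on which $A$ acts through its upper left entry, and the simple $A/I$-module at $t=i$. Hence $\rho=\dim_\Kb(Q\otimes_AR/\mathfrak c)+m_i$, and so $m_0=m_1$. The image of $K_0(\Dc(A)^c)$ is therefore spanned by $[X_0]+[X_1]$. A compact silting object equivalent to $X$ has class $a[X_0]-b[X_1]$ with $a,b\geq1$, so (iii) fails.

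Thus two compact silting objects over a Noether algebra can glue to a silting object which is not equivalent to a compact one. Idempotent ideals were used for a similar purpose in \cite{BHPST}, to construct non-classical pure-projective tilting modules.
\end{example}

\section{Glueing of tilting objects}

We return to the setting of \cite[theorem 3.1]{LVY}. Let $\Rc$ be any recollement of $\Dc$ by $\Xc$ and $\Yc$, and put $G=i^*j_*:\Xc\to\Yc$.

\begin{theorem}\label{tilting}
Let $X\in\Xc$ and $Y\in\Yc$ be classical silting objects, and let $Z$ be glued from them along the middle row. Then $Z$ is tilting if and only if $Y$ is tilting and
\begin{enumerate}
\item[(a)] $\Hom_\Yc(Y,GX[k])=0$ for $k<-1$;
\item[(b)] $\Hom_\Yc(GX,Y[k])=0$ for $k<0$;
\item[(c)] $G:\Hom_\Xc(X,X[k])\to\Hom_\Yc(GX,GX[k])$ is bijective for $k<-1$ and injective for $k=-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may take $Z=i_*Y\oplus K$ as in theorem \ref{classical}. Then $M=i^!K$ lies in $\Yc_{\leq0}$ and $N=i^*K$ lies in $\Yc_{\geq0}$. The triangle (\ref{loc}) for $K$ and its image under $i^*$ are
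\[
i_*M\to K\to j_*X\xrightarrow{\delta}i_*M[1],\qquad M\to N\to GX\xrightarrow{\pi}M[1],
\]
where $\pi$ is adjoint to $\delta$. The definition of $\Yc_{\geq1}$ gives, for $W\in\Yc$,
\begin{equation}\label{neg}
\Hom(W,Y[k])=0\text{ for all }k<0\quad\Longrightarrow\quad\Hom(W,\Yc_{\geq1})=0.
\end{equation}
We examine the four summands of $\Hom(Z,Z[k])$, $k<0$, assuming at each step that the previous ones vanish for all $k<0$.

The groups $\Hom(i_*Y,i_*Y[k])$ vanish if and only if $Y$ is tilting. In that case (\ref{neg}) gives $\Hom(Y,N[k])=0$ for $k<0$. The second triangle then yields
\[
\Hom(i_*Y,K[k])=\Hom(Y,M[k])\cong\Hom(Y,GX[k-1])\qquad(k<0),
\]
so these groups vanish if and only if (a) holds.

We now have $\Hom(i_*Y,Z[k])=0$, and hence $\Hom(i_*\Yc_{\leq0},Z[k])=0$ by (S1), for all $k<0$. The first triangle gives $\Hom(K,Z[k])\cong\Hom(j_*X,Z[k])$ for $k<0$, compatibly with the decomposition of $Z$. In particular, the groups $\Hom(K,i_*Y[k])$ vanish if and only if (b) holds.

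It remains to consider $\Hom(j_*X,K[k])$. By the first triangle, these groups vanish for all $k<0$ if and only if the map induced by $\delta$,
\[
\Hom(X,X[k])\xrightarrow{\ G\ }\Hom(GX,GX[k])\xrightarrow{\ \pi_*\ }\Hom(GX,M[k+1]),
\]
is bijective for $k<-1$ and injective for $k=-1$. By (b) and (\ref{neg}), $\Hom(GX,N[k])=0$ for $k<0$. So the second triangle shows that $\pi_*$ is itself bijective for $k<-1$ and injective for $k=-1$. The condition on the composite is therefore equivalent to (c).
\end{proof}

If $X$ is tilting, (c) says that $\Hom(GX,GX[k])=0$ for $k<-1$, and we recover \cite[theorem 4.5]{LVY}. However, $Z$ can be tilting when $X$ is not. Let $A$ be the radical square zero algebra of the quiver $1\to2\to3$, and let $Y=e_2A$ in $\Dc=\Dc(A)^c$. The inclusion of $\thick Y$ has both adjoints, and $Z=A$ is glued from $Y$ and $X=qA$. Here $\Hom(X,X[-1])$ is the kernel of $Ae_2\otimes_\Kb e_2A\to A$, which is non-zero.

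\end{document}
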